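# Domain Crystal in a Rotating Spin-orbit Coupled Bose-Einstein Condensate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the ground state of a harmonically trapped spin-1/2 condensate with Rashba spin-orbit (SO) coupling $\gamma$ and rotation frequency $b$ throughout the window $\gamma^{-1}\ll b\ll\gamma^{-1/2}$. We prove that every Gross-Pitaevskii ground state is a thin ring which locally crystallizes into equally spaced, equally populated plane-wave domains. Their number is asymptotically $2\pi b\gamma/d$, where $d\approx2.447$ solves an explicit equation and does not depend on the interaction. The energy and radial profile take the Thomas-Fermi form, with the interaction enhanced by a factor $\beta\approx1.172$. The energy law fails when $b^2\gamma$ stays of order one. No symmetry or ansatz is assumed.

*Introduction*.— A rotating Bose-Einstein condensate usually stores its angular momentum in a vortex lattice [1]. For a scalar condensate in the lowest Landau level, the lattice enters the energy through one number. This is the Abrikosov ratio $1.1596$, which multiplies the interaction in the Thomas-Fermi functional [2].

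Rashba SO coupling changes the picture, because the single particle minimum becomes a circle in momentum space. Without rotation one finds plane waves, stripes and half-quantum vortices [3,4]. Xu and Han [5] added rotation. They found numerically that at strong SO coupling a weakly interacting condensate splits into plane-wave domains, whose number rises in steps with the rotation frequency. Related patterns were obtained in Ref. [6], and the energies of states with one, two and three domains were compared numerically in Ref. [7]. Aftalion and Mason [8] mapped the phase diagram at large interaction and derived a Thomas-Fermi annulus, which does not resolve the domains.

To our knowledge, there is neither a law for the number of domains nor a proof that the ground state contains them. This paper gives both, for the model of Ref. [5] in the limit of many domains. We first extract the constraints that a low single particle energy imposes. We then show that the interaction reduces to a crystallization problem on a line, and solve that problem exactly.

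*Single Particle States*.— In oscillator units the Hamiltonian is

$$H_0=\tfrac12p^2+\gamma\,\mathbf p\cdot\boldsymbol\sigma+\tfrac12r^2-bL,\tag{1}$$

where $L$ is the canonical angular momentum, $\gamma>0$ and $0<b<1$. Define

$$k_0=\frac{\gamma}{1-b^2},\qquad R=bk_0,\qquad \varepsilon=\frac{R^2}{k_0},\qquad E_0=\frac12-\frac{\gamma k_0}{2}.\tag{2}$$

We always let $b\gamma\to\infty$ with $b^2\gamma$ bounded, so that $R\sim b\gamma$ and $\varepsilon\sim b^2\gamma$. The ring will have a half-width $w$ of order $R^{-1/3}$, fixed below. Thus

$$b\lesssim R^{-1}\ll w\ll1,\qquad k_0w^4\to\infty.\tag{3}$$

Unlabeled norms are $L^2$ norms. The following lemma makes quantitative the separation of radial and angular motion in momentum space described in Ref. [4].

**Lemma 1.** Let $\Psi$ be normalized with $\langle H_0\rangle\le E_0+O(w^2)$. There is a spinor $\Phi$ with $\|\Psi-\Phi\|^2+\|\Psi-\Phi\|_4^4\lesssim k_0^{-2}$ such that

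$$\begin{gathered}\|(p^2-k_0^2)\Phi\|+\|\mathbf r\cdot\mathbf p\,\Phi\|\lesssim k_0,\qquad \|(\boldsymbol\sigma\cdot\mathbf p+k_0)\Phi\|\lesssim1,\\ \|[\tfrac12(p^2-k_0^2)-i\mathbf r\cdot\mathbf p]\Phi\|+\|(L-k_0R)\Phi\|\lesssim k_0w.\end{gathered}\tag{4}$$

The distributions of $\tau=(r-R)/w$ under $|\Psi|^2$ are tight. Along a subsequence on which they converge to $\nu$,

$$\liminf w^{-2}(\langle H_0\rangle-E_0)\ge\tfrac12\int\tau^2d\nu.\tag{5}$$

*Proof.* In momentum space put $q=k-k_0$ and $T=L/k-bk$, and let $P_+$ project onto positive helicity. Completing squares gives

$$\langle H_0\rangle-E_0+\tfrac12=\int\Big[\tfrac12|\partial_k\hat\Psi|^2+\tfrac{1-b^2}2q^2|\hat\Psi|^2+2\gamma k|P_+\hat\Psi|^2+\tfrac12|T\hat\Psi|^2\Big]d^2k.\tag{6}$$

Each term on the right is therefore $O(1)$. Take smooth nonnegative functions of $k/k_0$ with $\kappa^2+\tilde\kappa^2=1$, where $\kappa$ is supported in $[\frac12,2]$ and equals one on $[\frac34,\frac54]$. Set $\hat\Phi=\kappa\hat\Psi$ and $F=\sqrt k\,\hat\Phi$, the norm of $F$ being taken with $dk\,d\theta$.

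Where $\kappa\ne1$ we have $k+k_0\lesssim|q|$. Hence $\Psi-\Phi$ has norm $O(1/k_0)$ and its gradient has norm $O(1)$. The inequality $\|u\|_4^2\lesssim\|u\|\|\nabla u\|$ gives the $L^4$ bound.

Splitting Eq. (6) between $\kappa\hat\Psi$ and $\tilde\kappa\hat\Psi$ costs $O(k_0^{-2})$. We drop the second part and factorize the radial oscillator in the first:

$$\langle H_0\rangle-E_0\ge\tfrac12\|(\partial_q+q)F\|^2+\tfrac12\|TF\|^2+\gamma k_0\|P_+F\|^2-O(b^2+k_0^{-2}).\tag{7}$$

The error is $o(w^2)$, so the three positive terms are $O(w^2)$. The bounds (4) now follow from

$$\mathbf r\cdot\mathbf p=i(k\partial_k+2),\qquad \boldsymbol\sigma\cdot\mathbf k+k_0=2kP_+-q,\qquad L-k_0R=kT+b(k^2-k_0^2),$$

$$\sqrt k\,[\tfrac12(k^2-k_0^2)+k\partial_k+2]\hat\Phi=[k(\partial_q+q)-\tfrac12q^2+\tfrac32]F.$$

The last identity is used together with $\|q^2F\|\lesssim1+k_0w$. To see this bound, note that the component of $F$ along $e^{-q^2/2}$ contributes $O(1)$. The remainder $F_1$ satisfies $\|qF_1\|\lesssim\|(\partial_q+q)F\|$, and $|q|\le k_0$ on the support of $F$.

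It remains to locate the ring. The formula for $L-k_0R$ shows that $(L/k_0-R)/w-T/w\to0$ in probability. To compare $L/k_0$ with $r$, use

$$L^2-k_0^2r^2=r^2(p^2-k_0^2)+(r\partial_r)^2 .$$

Put $\xi=(L/k_0-r)/w$ and $a=\tanh\xi\,/[k_0^2w(L/k_0+r)]$ on the angular momenta with $|L/k_0-R|\le R/2$. Put $a=0$ on the others, which carry mass $o(1)$. Then

$$|a|\lesssim\frac1{k_0^2w(R+r)},\qquad |r\partial_ra|\lesssim\frac1{k_0^2w^2}.$$

Apply the identity to $\Phi$, pair it with $a\Phi$, and integrate the last term by parts. With Eq. (4) and $\|r\Phi\|\lesssim R$, the mean of $\xi\tanh\xi$ over the retained angular momenta is

$$O\Big(\frac bw+\frac1{Rw}+\frac1{k_0w^2}\Big)=o(1).$$

So $\tau$ and $T/w$ have the same limiting distribution. Tightness and Eq. (5) follow from Eq. (7). ∎

*Interaction Effects*.— With $n=\Psi^\dagger\Psi$ and $n_z=\Psi^\dagger\sigma_z\Psi$, the energy is

$$E[\Psi]=\langle H_0\rangle+\tfrac14\int(g_cn^2-g_sn_z^2),\qquad\int n=1.\tag{8}$$

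Let $E_{\min}$ be its infimum. We fix $g_c>0$ and $g_s\le g_c/2$. This covers both signs of $g_s$, including the values $(g_c,g_s)=(9,-1)$ of Ref. [5].

Define $d>\sqrt3$, $\beta$ and $w$ by

$$4\sum_{j\ge1}(j^2d^2-1)e^{-j^2d^2/2}=1,\qquad\beta=\frac d{\sqrt{2\pi}}\Big(1+4\sum_{j\ge1}e^{-j^2d^2/2}\Big),\qquad w^3=\frac{3\beta g_c}{8\pi R}.\tag{9}$$

The left side of the first equation decreases to zero for $d^2\ge3$ and exceeds one at $d^2=3$, so the root is unique. The first two terms give $d\approx2.447$ and $\beta\approx1.172$. We write $G_v$ for the centered Gaussian density of variance $v$.

To describe the local structure, choose an observation point $\mathbf r_0$ at radius $R+w\tau$, with $\tau$ uniform in $(-2,2)$ and a uniform angle. Let $\mathbf e_X,\mathbf e_Y$ be the radial and azimuthal unit vectors there, and let $\chi$ be a unit spinor with $\sigma_Y\chi=-\chi$. For $Z=(Y,X)$ set

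$$U(Z)=\sqrt{2\pi Rw}\;e^{-ik_0Y}\chi^\dagger\Psi\Big(\mathbf r_0+Y\mathbf e_Y+\frac XR\mathbf e_X\Big),\qquad\zeta=-i\varepsilon\partial_Y,\quad\eta=-i\varepsilon\partial_X.\tag{10}$$

The Wigner function of $U$ is taken in the variables $(Z,\zeta,\eta)$, with $\varepsilon$ as Planck's constant [9].

To count domains, fix a smooth even probability density $\vartheta(Z)$ supported in $[-\frac14,\frac14]^2$. Let $\bar n(\mathbf r_0)$ be the average of $n(\mathbf r_0+Y\mathbf e_Y+X\mathbf e_X/R)$ against $\vartheta$. This removes the interference fringes. A *domain center* on a circle is a point where $\bar n$ is larger than at every other point of that circle within arc length one. Let $N(\tau)$ be the number of centers on the circle of radius $R+w\tau$.

**Theorem.** Let $b\gamma\to\infty$ and $b^2\gamma\to0$. Then

$$E_{\min}=E_0+\tfrac3{10}w^2+o(w^2).\tag{11}$$

Ground states, and more generally all states with $E[\Psi]=E_{\min}+o(w^2)$, have the following properties.

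(i) The distribution of $(r-R)/w$ converges to $\varrho_0(\tau)=\frac34(1-\tau^2)_+$, and $\int|n_z|\to0$.

(ii) The Wigner function of $U$ converges in law, jointly with $\tau$, to

$$\varrho_0(\tau)\,d\sum_{a\in\mathbb Z}G_{1/2}(Y-y_a)\,\delta(\eta+y_a)\,\delta(\zeta+\tfrac12\eta^2),\qquad y_a=y_0+ad,\tag{12}$$

where $y_0$ is uniform in $[0,d)$.

(iii) The domain number obeys

$$\int_{-1}^1\Big|\frac{N(\tau)}{2\pi b\gamma}-\frac1d\Big|\,d\tau\to0.\tag{13}$$

If instead $b^2\gamma$ has a finite positive limit, then $\limsup w^{-2}(E_{\min}-E_0)<\frac3{10}$, so Eq. (11) fails.

Each term of Eq. (12) is a Gaussian packet centered at arc position $y_a$. Its wave vector has length $k_0$ and is tangent to the ring at that position. The radius $R$ agrees with Ref. [8], while the width contains the additional factor $\beta^{1/3}$.

Equation (13) gives $N\approx2.57\,b\gamma$, or one new domain per $\Delta b\approx0.039$ at $\gamma=10$. The sequence $3,4,5,6$ of Ref. [5] is illustrated at $b=0.08,0.12,0.16,0.20$, which has nearly this slope. The leading term itself is about one unit too low at these small values of $b\gamma$.

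We prove the theorem by matching an upper and a lower bound, and then examining the case of equality.

*Upper bound.* Let $\varepsilon\to\varepsilon_0\in[0,\infty)$. Take a real even $f$ with $\int f^2=1$ whose Fourier transform is smooth and compactly supported. In Cartesian coordinates consider

$$\phi=\pi^{-1/4}w^{-1/2}e^{ik_0x_2-x_2^2/2}f\big((x_1-R)/w\big).$$

Form $\psi_0$ by multiplying $\hat\phi$ by the negative-helicity spinor $(e^{-i\theta/2},-e^{i\theta/2})/\sqrt2$ and by a smooth cutoff to $|\mathbf k-k_0\mathbf e_2|<k_0/2$ that equals one near the center.

The cutoff causes exponentially small errors. The spinor has zero Berry connection and zero mean $\sigma_z$, so it adds only $O(k_0^{-2})$ to the trap and rotation energy. On the support, $k-\gamma=\varepsilon+(k_2-k_0)+O(1/k_0w^2)$. Also $\langle L\rangle=k_0R$. By Eq. (3),

$$\langle\psi_0,H_0\psi_0\rangle=\frac{\varepsilon^2-\gamma^2+1-R^2}{2}+\frac{w^2}2\int\tau^2f^2+o(w^2).\tag{14}$$

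The first term equals $E_0$.

Let $M$ be an even integer nearest to $2\pi R/d$. Rotate $\psi_0$ through $\theta_a=2\pi a/M$ using the generator $L+(\sigma_z-1)/2$, which commutes with $H_0$. Call the result $\psi_a$, and take

$$\Psi=M^{-1/2}\sum_{a=1}^{M}i^{a^2}\psi_a .$$

The momentum supports are disjoint, since their angular width is $O(1/k_0w)\ll1/R$. As $H_0$ is a differential operator in $\mathbf k$, the norm and the energy (14) have no cross terms.

Expand the interaction into terms containing $\psi_{a_1}\psi_{a_2}\bar\psi_{a_3}\bar\psi_{a_4}$. Up to $o(1)$ times a rapidly decaying envelope, $\psi_0$ is $\phi$ times a constant spinor. Each term is thus $O(w^{-1}(1+D)^{-4})$, where $D$ is the largest cyclic distance between its indices. This is summable over the three index differences, so we may take the limit at fixed differences.

Use axes adapted to the mean of the four angles. The spinors become parallel and lie in the plane, so the $g_s$ term is negligible. The four radial profiles coincide in the limit, since they are displaced by $O(1/R)\ll w$. There are two cases.

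- If $a_1+a_2\ne a_3+a_4$, the integrand oscillates in $\tau$ with a wave number of order $w/b\to\infty$. The term is $o(1/w)$ by the Riemann-Lebesgue lemma.
- Otherwise put $l=a_1-a_3$ and $l'=a_1-a_4$. The phases in $x_1$ cancel exactly, and the wave number in $x_2$ has magnitude asymptotic to $d^2|ll'|/\varepsilon$. The coefficients $i^{a^2}$ give $(-1)^{ll'}$.

The Gaussian integral over $x_2$ then yields $\int n^2=[\beta(\varepsilon_0)+o(1)]\int f^4/(2\pi Rw)$, where

$$\beta(\varepsilon_0)=\frac d{\sqrt{2\pi}}\sum_{l,l'\in\mathbb Z}(-1)^{ll'}\exp\Big[-\frac{d^2(l^2+l'^2)}2-\frac{d^4l^2l'^2}{8\varepsilon_0^2}\Big].\tag{15}$$

For $\varepsilon_0=0$ only the terms with $ll'=0$ survive, and $\beta(0)=\beta$. For $\varepsilon_0>0$ the four negative terms with $|l|=|l'|=1$ outweigh all other terms with $ll'\neq0$, so $\beta(\varepsilon_0)<\beta$. Letting $f^2$ approach $\varrho_0$ gives

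$$\limsup w^{-2}(E_{\min}-E_0)\le\frac1{10}+\frac{\beta(\varepsilon_0)}{5\beta}.$$

This proves the upper bound in Eq. (11) and the last assertion of the theorem.

*Lower bound.* From now on $\varepsilon\to0$ and $E[\Psi]\le E_{\min}+o(w^2)$. The interaction is at least $(g_c/8)\int n^2$, so Lemma 1 applies and $\int n^2=O(w^2)$. Replacing $\Psi$ by $\Phi$ changes the interaction by $O(w^{3/2}k_0^{-1/2})=o(w^2)$. We make this replacement in the interaction and in Eq. (10).

We average over the observation point, following the method of Sandier and Serfaty [10]. For any function $A\ge0$ and any fixed box $B$,

$$\mathbb E\int_BA\Big(\mathbf r_0+Y\mathbf e_Y+\frac XR\mathbf e_X\Big)dZ\le\frac{(1+o(1))|B|}{8\pi Rw}\int A\,d^2r.\tag{16}$$

In the local variables, with $r_1=R+w\tau+X/R$,

$$p_X=\frac{k_0\eta}R,\qquad p_Y=k_0\Big(1+\frac\zeta{R^2}\Big),\qquad\frac{p^2-k_0^2}{2k_0}=\frac Q\varepsilon,\qquad Q=\zeta+\frac{\eta^2}2+\frac{\zeta^2}{2R^2},$$

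$$\frac{\mathbf r\cdot\mathbf p}{k_0}-Y=\frac{r_1}R\eta+\frac YR\frac\zeta R,\qquad\frac L{k_0}-r_1=\frac{r_1}R\frac\zeta R-\frac YR\eta.$$

The last two equations can be solved for $\eta$ and $\zeta/R$, because their matrix tends to the identity. Equations (4) and (16), together with $Rw\int n^2=O(1)$, therefore give in the mean

$$U\text{ is bounded in }L^4_{\rm loc},\qquad \eta U,\ \ \zeta U/R,\ \ QU/\varepsilon\ \text{ are bounded in }L^2_{\rm loc},\tag{17}$$

$$\varepsilon^{-1}QU-i(Y+\eta)U\to0\quad\text{in }L^2_{\rm loc}.\tag{18}$$

The bound on $\boldsymbol\sigma\cdot\mathbf p+k_0$ shows that the rescaled component $V$ orthogonal to $\chi$ tends to zero in the same sense. In these units $n=|U|^2+|V|^2$ and $|n_z|\le2|U||V|$. Since $g_s\le g_c/2$, the interaction density satisfies $g_cn^2-g_sn_z^2\ge g_c|U|^4$.

The local norms, the measures $|U|^4dZ$ and the Wigner functions have tight laws. By the Skorokhod representation theorem we may pass to a subsequence and assume almost sure convergence. Then Eqs. (17) and (18) hold almost surely, $\tau$ converges, $V\to0$, $|U|^4$ converges weakly to a measure $e$, and the Wigner function converges to a measure $\mu$.

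**Lemma 2.** For a sequence satisfying Eq. (17), $\mu$ is carried by $\zeta=-\eta^2/2$ and has the form $\mu_Z(d\eta)\,dZ$. Moreover $|U|^2\rightharpoonup\rho(Z)=\mu_Z(\mathbb R)$, and

$$e\ge I(Z)\,dZ,\qquad I(Z)=\iint\big(2-\mathbf 1_{\eta=\eta'}\big)\,\mu_Z(d\eta)\,\mu_Z(d\eta').\tag{19}$$

The proof is in Appendix A. Equation (19) is the familiar exchange factor, here obtained as a lower bound for arbitrary waves: two distinct wave vectors repel twice as strongly as one wave vector repels itself. This is what favors domains.

Next, let $\mathcal A$ be the quantization of a smooth, compactly supported phase-space function. Evaluating $\langle U,(i/\varepsilon)[Q,\mathcal A]U\rangle$ with Eq. (18) gives the transport equation

$$(\partial_Y+\eta\partial_X)\mu=-2(Y+\eta)\mu.$$

Its rays are labeled by $y=-\eta$ and $z=X-\eta Y-\eta^2/2$, and $e^{(Y+\eta)^2}\mu$ is constant along them. Hence there is a positive measure $m(dy,dz)$ such that, for test functions $a$,

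$$\int a(\eta)\,\mu_Z(d\eta)=\int a(-y)\,G_{1/2}(Y-y)\,\delta\big(X-z+yY-\tfrac12y^2\big)\,m(dy,dz).\tag{20}$$

Now move $\mathbf r_0$ by an arc length $s$ and radially by $c/R$. This changes $\tau$ by $o(1)$ and the law of $\mathbf r_0$ by $o(1)$ in total variation. The local coordinates undergo an affine map converging to

$$(Y,X,\eta)\mapsto(Y-s,\ X+sY-s^2/2-c,\ \eta+s).$$

This is the translation $(y,z)\mapsto(y-s,z-c)$. Conditionally on $\tau$, the random measure $m$ is therefore stationary. Call its intensity $\varrho(\tau)$.

Equation (20) gives $\mathbb E[\rho\,|\,\tau]=\varrho(\tau)$. The $L^4$ bound makes the local mass uniformly integrable, so $\nu=\varrho(\tau)d\tau$ on $(-2,2)$. Since $\rho^2\le I$, both $\rho$ and $m$ have locally finite second moments.

**Lemma 3.** For such a stationary measure of intensity $\varrho$, one has $\mathbb E I\ge\beta\varrho^2$. Equality requires $m=\varrho\,d\sum_a\delta(y-y_0-ad)\,dy\,dz$ almost surely, for some random $y_0$.

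The proof is in Appendix B. Combining Eqs. (5), (9) and (16) with the two lemmas and Fatou's lemma gives

$$\begin{aligned}\liminf\frac{E[\Psi]-E_0}{w^2}&\ge\frac12\int\tau^2d\nu+\frac13\int_{-2}^2\varrho^2d\tau\\&=\frac12+\int_{-2}^2\Big[\frac{\varrho^2}3-\frac{(1-\tau^2)\varrho}2\Big]d\tau+\frac12\int_{|\tau|\ge2}(\tau^2-1)\,d\nu\\&\ge\frac12-\frac3{16}\int_{-1}^1(1-\tau^2)^2d\tau=\frac3{10}.\end{aligned}\tag{21}$$

This proves Eq. (11).

*Equality and counting.* By the upper bound, every step of Eq. (21) is an equality. Thus $\nu=\varrho_0\,d\tau$, and together with $V\to0$ this gives (i). Equality in Lemma 3 for almost every $\tau$, inserted into Eq. (20), gives Eq. (12). Stationarity makes $y_0$ uniform modulo $d$. The limits do not depend on the subsequence, so (ii) follows.

For (iii), follow $2\pi Rw\,\bar n$ along the circle through $\mathbf r_0$, as a function of the arc length $s$. The smoothing kernel and its derivatives converge, so this function converges in $C^2_{\rm loc}$ to

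$$\varrho_0(\tau)\Big[1+2\sum_{l\ge1}c_l\cos\frac{2\pi l(s-y_0)}d\Big],\qquad c_l=e^{-\pi^2l^2/d^2}\int\vartheta\cos\frac{2\pi lY}d\,dZ.$$

Here $c_1>0.15$, while $\sum_{l\ge2}l^2|c_l|<0.01$. Since $|\sin lx|\le l|\sin x|$, the bracket has exactly one maximum and one minimum per period, both nondegenerate.

For $|\tau|<1$, an arc of fixed length $\ell$ therefore eventually contains $\ell/d+O(1)$ centers. By definition it never contains more than $\ell+1$. Averaging over $\mathbf r_0$, using dominated convergence and letting $\ell\to\infty$ proves Eq. (13). ∎

*Summary*.— For $\gamma^{-1}\ll b\ll\gamma^{-1/2}$, the rotating Rashba condensate is locally a one-dimensional crystal of plane-wave domains. The domain size is set by the trap, and the spacing is set by the competition between overlap and exchange. As a result the domain number $2\pi b\gamma/d$ is asymptotically independent of $g_c$ and $g_s$. The energy law ends at $b^2\gamma\sim1$, where phase locking between neighboring domains lowers the energy.

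These statements are asymptotic. They do not locate individual steps at small $b\gamma$, and they allow the offset $y_0$ to drift, so they do not assert an exact $N$-fold symmetry. Whether Eq. (15), optimized over the spacing, gives the true energy for $b^2\gamma\sim1$ remains open.

*Appendix A: Proof of Lemma 2*.— We use the div-curl lemma [11] in the following form. If two sequences of planar vector fields converge weakly in $L^2$, and their divergences are precompact in $H^{-1}_{\rm loc}$, then their cross product converges in distributions to the cross product of the limits. The use of conservation laws to compute the interaction of waves with different velocities goes back to bilinear virial and interaction Morawetz identities [12].

Fix a real $\varphi\in C_c^\infty$. By Eq. (17), $\|Q\varphi U\|=O(\varepsilon)$, and $\eta\varphi U$ and $\zeta\varphi U/R$ are bounded in $L^2$. The conditions $|\eta|\le K$, $|\zeta|\le KR$ and $|Q|\le1$ imply $|\zeta|\le1+K^2$. So no mass escapes to infinite momentum, and $|U|^2$ converges weakly to the spatial marginal of $\mu$. This marginal lies in $L^2_{\rm loc}$ by the $L^4$ bound. Since $QU\to0$, the measure $\mu$ is carried by the parabola.

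Let $P$ be a probability density with $\hat P\in C_c^\infty$, and set $u=\hat P(\delta\zeta,\delta\eta)\,\varphi U$ for fixed $\delta>0$. Then $\|u\|_4\le\|\varphi U\|_4$, and $u$ has the limiting measure $\tilde\mu=\varphi^2|\hat P(\delta\zeta,\delta\eta)|^2\mu$. Bernstein's inequality gives $\|Qu\|_4\lesssim\varepsilon^{-1/2}\|Qu\|\to0$. Hence

$$\|(\zeta+\eta^2/2)u\|_4\to0.\tag{A1}$$

For smooth $W(\eta_1,\dots,\eta_4)$, let $\Lambda[W]$ be the Fourier representation of $\int u\,u\,\bar u\,\bar u$ with the weight $W$ inserted. The integration is over $\eta_1+\eta_2=\eta_3+\eta_4$ and $\zeta_1+\zeta_2=\zeta_3+\zeta_4$.

The momenta of $u$ lie in a fixed bounded set, on which $W$ has a rapidly convergent Fourier series. For an exponential weight, $\Lambda$ equals $\int u_1u_2\bar u_3\bar u_4$, where $u_j=e^{it_j\eta}u$ are translates of $u$. By Hölder's inequality, it suffices to prove the two limits below for exponentials.

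Put $\alpha=\eta_1-\eta_3$ and $\alpha'=\eta_1-\eta_4$. With signs $(+,+,-,-)$ we have $\sum_j\pm(\zeta_j+\eta_j^2/2)=\alpha\alpha'$. Thus Eq. (A1) gives

$$\Lambda[\alpha\alpha'W]\to0.\tag{A2}$$

Next consider the current $J^{13}$ with components

$$J_Y^{13}=u_1\bar u_3+\frac{(\zeta u_1)\bar u_3+u_1\overline{\zeta u_3}}{2R^2},\qquad J_X^{13}=\frac{(\eta u_1)\bar u_3+u_1\overline{\eta u_3}}2.$$

It is bounded in $L^2$, and its weak limit is $\int(1,\eta)e^{i(t_1-t_3)\eta}\tilde\mu_Z(d\eta)$. Its divergence is $(i/\varepsilon)[(Qu_1)\bar u_3-u_1\overline{Qu_3}]$. This is bounded in $L^{4/3}$, and hence precompact in $H^{-1}_{\rm loc}$.

Apply the div-curl lemma to $J_X^{13}J_Y^{24}-J_Y^{13}J_X^{24}$. We may integrate over the whole plane, because the fields tend to zero in $L^2$ outside a neighborhood of the support of $\varphi$. Up to $O(R^{-2})$, the weight of this product is $(\eta_1+\eta_3-\eta_2-\eta_4)/2=\alpha'$. Therefore

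$$\Lambda[\alpha'W]\to\int dZ\iint(\eta-\eta')\,W(\eta,\eta',\eta,\eta')\,\tilde\mu_Z(d\eta)\,\tilde\mu_Z(d\eta').\tag{A3}$$

Now let $g(\alpha)=e^{-\lambda\alpha^2/2}$, and write

$$1=g(\alpha)g(\alpha')+[1-g(\alpha)]+[1-g(\alpha')]-[1-g(\alpha)][1-g(\alpha')].$$

The last term does not contribute, by Eq. (A2). The two middle terms contribute equally by symmetry, and each tends to $\int dZ\iint[1-g(\eta-\eta')]\,d\tilde\mu_Zd\tilde\mu_Z$ by Eq. (A3).

For the first term, the identity $\sum_j(\eta_j-t)^2=4(t-\bar\eta)^2+\alpha^2+\alpha'^2$, with $\bar\eta$ the mean of the $\eta_j$, gives

$$\Lambda[g(\alpha)g(\alpha')]=\sqrt{2\lambda/\pi}\int\|g(\eta-t)u\|_4^4\,dt.$$

Apply weak lower semicontinuity of the $L^2$ norm to $|g(\eta-t)u|^2$, and then Fatou's lemma. The lower limit is at least $\int dZ\iint g(\eta-\eta')\,d\tilde\mu_Zd\tilde\mu_Z$. Altogether,

$$\int\varphi^4de\ge\int dZ\iint[2-g(\eta-\eta')]\,d\tilde\mu_Z\,d\tilde\mu_Z.$$

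Letting $\lambda\to\infty$ and $\delta\to0$ proves Eq. (19). ∎

*Appendix B: Proof of Lemma 3*.— We use a linear programming bound built on the one-dimensional Hermite interpolant of Cohn and Kumar [13]. Reference [14] uses such bounds to prove uniqueness among stationary point processes. Here the masses and the spacing are both free, so we derive the properties we need.

Let $S(y)=[\sin(\pi y/d)/(\pi y/d)]^2$. We first construct an even continuous function $h(y)=O(y^{-2})$ such that

$$h\le(2-S)G_1,\qquad\int h=\beta,\qquad\hat h\ge0,\qquad\hat h(\xi)>0\ \text{ for }|\xi|<2\pi/d.\tag{B1}$$

Put $t=y/d$ and $f(t)=2e^{-d^2t^2/2}$. The equation for $d$ reads $\sum_{j\ne0}[f(j)+jf'(j)]=-1$. Define $h=h_0/\sqrt{2\pi}$, where

$$h_0=\frac{\sin^2\pi t}{\pi^2}\Big\{\frac1{t^2}+\sum_{j\ne0}\Big[\frac{f(j)}{(t-j)^2}+\frac{f'(j)}{t-j}\Big]\Big\}.$$

The decay follows because $f'$ is odd. The equation for $d$ also allows us to write

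$$h_0=S\sum_{j\ne0}\Big[\frac{j^2f(j)}{(t-j)^2}+\frac{2jf(j)+j^2f'(j)}{t-j}\Big].\tag{B2}$$

Let $P_K$ be the polynomial in $t^2$ of degree less than $2K$ that matches $f$ and $f'$ at $t=\pm1,\dots,\pm K$. Let $\Pi_K=\prod_{j\le K}(1-t^2/j^2)^2$. The Hermite-Genocchi remainder formula, in the variable $t^2$, expresses $(f-P_K)/\Pi_K$ as a positive mixture of the functions $e^{-\lambda t^2}$ with $0\le\lambda\le d^2/2$. Consequently

$$f-P_K\ge\Pi_K\,e^{-d^2t^2/2}\,[2-P_K(0)].$$

The rational function $P_K/\Pi_K$ is the sum of the principal parts of $f/\Pi_K$. The ratio $S/\Pi_K$ tends to one. At an integer $|j|\le K$ it is bounded by one, and its derivative is $O(|j|)$. Dominated convergence therefore shows that $P_K$ tends to the expression (B2). Since $h_0(0)=1$, we obtain $f-h_0\ge Sf/2$, which is the first property in Eq. (B1).

The transform $\hat h_0$ vanishes for $|\xi|\ge2\pi/d$. At $|\xi|=2\pi(1-x)/d$, with $0<x\le1$ and $\omega_j=2\pi jx$, transforming term by term gives

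$$\begin{aligned}\frac{\hat h_0}d&=x\Big[1+2\sum_{j\ge1}f(j)\cos\omega_j\Big]+\frac1\pi\sum_{j\ge1}f'(j)\sin\omega_j\\&=2x\sum_{j\ge1}f(j)\Big[j^2d^2\Big(1-\frac{\sin\omega_j}{\omega_j}\Big)-(1-\cos\omega_j)\Big].\end{aligned}$$

The second line again uses the equation for $d$. Setting $x=1$ in the first line gives $\int h=\beta$.

Every term of the second line is positive, because $d^2>3$ and $1-\cos\omega\le3(1-\sin\omega/\omega)$. The latter inequality holds because $\omega-3\sin\omega/(2+\cos\omega)$ vanishes at zero and has derivative $(1-\cos\omega)^2/(2+\cos\omega)^2$. This establishes Eq. (B1).

We turn to the stationary measure. Its reduced second moment measure is $C=\varrho^2\,d\Delta\,dz+\Gamma$, where $\Delta$ and $z$ now denote differences of ray labels. The measure $C$ is positive and translation bounded, and the Fourier transform $\hat\Gamma$ of the covariance is a positive measure [15].

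Since $S\ge\mathbf 1_{\{0\}}$, we have

$$I\ge\iint[2-S(\eta-\eta')]\,d\mu_Z\,d\mu_Z .$$

Smooth $\mu_Z$ in $X$ with $G_{\delta^2/2}$, and let $I_\delta$ be the mean of the right side after smoothing. As $\delta\to0$, $I_\delta$ converges to the unsmoothed mean. Indeed, $2-S$ is the Fourier transform of a finite signed measure, and each field $\int e^{it\eta}\mu_Z(d\eta)$ is stationary in $X$ and bounded by $\rho$.

Insert Eq. (20) and use

$$G_{1/2}(\bar y+\Delta/2)\,G_{1/2}(\bar y-\Delta/2)=G_1(\Delta)\,G_{1/4}(\bar y).$$

Integrating over the mean position of the two rays gives

$$I_\delta=\int[2-S(\Delta)]\,G_1(\Delta)\,G_{\delta^2+\Delta^2/4}(z)\,dC\ \ge\ \int H_\delta\,dC,\qquad H_\delta=h(\Delta)\,G_{\delta^2+\Delta^2/4}(z).$$

Here $\int H_\delta=\beta$, and

$$\hat H_\delta(\xi_1,\xi_2)=e^{-\delta^2\xi_2^2/2}\int h(\Delta)\,e^{-\xi_2^2\Delta^2/8}\,e^{-i\xi_1\Delta}\,d\Delta.$$

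By Eq. (B1), this transform is nonnegative. It is strictly positive if $\xi_2\ne0$ or $|\xi_1|<2\pi/d$, and it increases as $\delta$ decreases.

The suprema of $|H_\delta|$ over unit squares are summable. We may therefore approximate it by positive definite Schwartz functions, and use Parseval's formula and Fatou's lemma. This gives

$$\mathbb EI\ge\beta\varrho^2+\lim_{\delta\to0}\int\hat H_\delta\,d\hat\Gamma\ge\beta\varrho^2 .$$

Suppose that equality holds. Then $\hat\Gamma$ is carried by $\{\xi_2=0,\ |\xi_1|\ge2\pi/d\}$. Hence $m$ is almost surely invariant under translations in $z$, and $m=m_1(dy)\,dz$.

Equality also requires $S(\eta-\eta')=\mathbf 1_{\eta=\eta'}$ for $\mu_Z\otimes\mu_Z$-almost every pair. So $m_1$ is carried by a single lattice $y_0+d\mathbb Z$.

Finally, $\hat S$ vanishes for $|\xi|\ge2\pi/d$. The continuous function $S*m_1$ thus has zero variance and equals $\varrho d$ everywhere. Its value at a lattice site is the mass of that site, so all masses equal $\varrho d$. ∎
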